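\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\Gamma}
\newcommand{\K}{\mathcal K}
\newcommand{\Cc}{\mathcal C}
\newcommand{\sa}{\sigma_{\rm a}}
\newcommand{\e}{\varepsilon}
\newcommand{\vt}{\vartheta}

\begin{document}

\title[$L^p$-spectrum of second quantized contractions]
{The $L^p$-spectrum of second quantized contractions and of Ornstein-Uhlenbeck operators without spectral gap}
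\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the spectrum in Gaussian $L^p$, $1<p<\infty$, of the second quantization of an arbitrary real Hilbert space contraction $T$. It is the closure of the products of points of $\sigma(T)$ multiplied by the exponential of an explicit sector, which in general depends on $p$. This gives the spectra of all Ornstein-Uhlenbeck transition operators with a Gaussian invariant measure. We also determine the spectrum of the generator, except when the resolvent of the drift blows up at infinity along a nonresonant set of frequencies. In particular, either one of the two hypotheses of van Neerven's theorem, strict contractivity or eventual norm continuity, suffices to compute the spectrum. An example shows that in the excluded case the answer is not of the same form.
\end{abstract}

\keywords{Second quantization, Ornstein-Uhlenbeck operators, $L^p$-spectrum, complex hypercontractivity, entire functions of exponential type}

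\maketitle

\section{Introduction}

Consider the Ornstein-Uhlenbeck operator
$$Lf(x)=\tfrac12\operatorname{Tr}(QD^2f(x))+\langle Ax,Df(x)\rangle$$
on a real Banach space $E$, and suppose that it has a Gaussian invariant measure $\mu$. The semigroup generated by $A$ restricts to a contraction semigroup $S_\mu$, with generator $A_\mu$, on the reproducing kernel Hilbert space of $\mu$. The transition semigroup is the second quantization of $S_\mu^*$ \cite{CG}. We study the spectrum of the realization $L_p$ of $L$ in $L^p(E,\mu)$ for $1<p<\infty$.

In finite dimensions this spectrum was found by Metafune, Pallara and Priola \cite{MPP}. Van Neerven \cite{Ne} proved in arbitrary dimension that
\begin{equation}\label{old}
\sigma(L_p)=\overline{\Bigl\{\sum_{j=1}^n k_jz_j:\ k_j\in\N,\ z_j\in\sigma(A_\mu),\ n\ge1\Bigr\}}
\end{equation}
under two hypotheses: $\|S_\mu(t)\|<1$ for all $t>0$, and $S_\mu$ is eventually norm continuous. His proof rests on the identity $\sigma(\G(T))=\overline{\Pi(T)}$ for $\|T\|<1$. Here $\G(T)$ is the symmetric second quantization and $\Pi(T)$ is the set of finite products of points of $\sigma(T)$, including the empty product $1$. Related work treats $p=1$ \cite{NP,Ko}, the sector of analyticity \cite{CFMP,MN}, and its relation to pseudospectra in finite dimensions \cite{PS}. We know of no result that removes either hypothesis for $1<p<\infty$.

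Without a spectral gap the chaos expansion does not converge in operator norm, and \eqref{old} misses a whole sector. Let $\vt$ be the largest value of $|\arg(-w)|$ among the nonzero limits $w=\lim[A_\mu h_k,h_k]$ with $A_\mu h_k\to0$, the vectors $h_k$ not being normalized. The sector is
\begin{equation}\label{sector}
\Cc_p(A_\mu)=\{w\in\C:\ |\arg(-w)|\le\vt_p\},\qquad \cos\vt_p=\frac{2\sqrt{p-1}}{p}\cos\vt .
\end{equation}
It is replaced by $\{0\}$ if $A_\mu$ has closed range. The relation between $\vt_p$ and $\vt$ is the one found in \cite{CFMP} for angles of analyticity, but $\vt$ only sees the behaviour of $A_\mu$ near $0$.

Our first result, Theorem \ref{A}, has no hypotheses. For every real contraction $T$, the spectrum of $\G(T)$ in $L^p$ is
$$\sigma(\G_p(T))=\overline{\Pi(T)\cdot\exp\Cc_p[T]},$$
where $\Cc_p[T]$ is an explicit cone. It equals $\Cc_p(T-I)$ if $\sigma(T)$ has no unimodular point other than $1$.

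Our second result, Theorem \ref{B}, concerns the generator. Let $\Sigma(A_\mu)$ consist of $0$ and of all limits of sums of a fixed number of points at which the resolvent norm of $A_\mu$ tends to infinity. If $\Sigma(A_\mu)$ contains a point $i\beta$ with $\beta>0$, then $\sigma(L_p)$ is given by Theorem \ref{A} applied to $S_\mu(2\pi/\beta)$. If not, and if the resolvent of $A_\mu$ is bounded at infinity on $i\R$, then
$$\sigma(L_p)=\overline{\Sigma(A_\mu)+\Cc_p(A_\mu)}.$$
This covers all eventually norm continuous semigroups and all exponentially stable ones.

In all these cases $\sigma(L_p)=\overline{\sigma(L_2)+\Cc}$ for a cone $\Cc$, and one would like this to hold in general. Example \ref{counter} shows that it does not. We do not determine $\sigma(L_p)$ in the case that remains, where the resolvent is unbounded at infinity on $i\R$ but $\Sigma(A_\mu)\cap i\R=\{0\}$ and $\vt<\pi/2$.

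The main step is to evaluate a Gelfand character on the operators $\G(I+\omega(T-I))$, suitably regularized. This gives an entire function of $\omega$ of exponential type. The zeros in its Hadamard factorization produce points of $\sigma(T)$, and the exponential factor produces a point of the sector. Factorizations of this shape are familiar from the Edrei-Thoma theorem. Several auxiliary arguments adapt known ones. Lemma \ref{fourier} refines the Fourier series argument behind Gearhart's theorem \cite{Ge}. Lemma \ref{hyper} is a form of complex hypercontractivity \cite{We,Ep,Ja2}. The description of spectra of tensor sums by resolvent growth in Lemma \ref{chaos} goes back to Herbst \cite{He1,He2}. Lemma \ref{periodic} uses the evolution semigroup of Latushkin and Montgomery-Smith \cite{LM}.

\section{Preliminaries}

Throughout, $1<p<\infty$, $1/p+1/p'=1$, and $\T$ is the unit circle. Dualities are sesquilinear. The letter $C$ denotes constants which may change from line to line.

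\subsection{Spectral theory}
The approximate point spectrum $\sa(G)$ of an operator $G$ contains $\partial\sigma(G)$. If $z\in\sigma(G)\setminus\sa(G)$, then $\bar z\in\sa(G^*)$. Put $\rho_G(\lambda)=\|(\lambda-G)^{-1}\|^{-1}$, with value $0$ on $\sigma(G)$. This function is $1$-Lipschitz. It is at most $\inf_{\|x\|=1}\|(G-\lambda)x\|$, with equality unless $\lambda$ is an interior point of $\sigma(G)$.

If $G$ generates a $C_0$-semigroup $U$ and $t_0>0$, then $z\in\sa(G)$ if and only if there are unit vectors $f_k$ with
\begin{equation}\label{approx}
\lim_{k\to\infty}\ \sup_{0\le t\le t_0}\|U(t)f_k-e^{tz}f_k\|=0.
\end{equation}
In that case $\int_0^{t_0}e^{-tz}U(t)f_k\,dt$ is an approximate eigenvector of $G$.

For a Banach space $X$ let $\widehat X=\ell^\infty(X)/c_0(X)$. Let $Y\ne\{0\}$ be a subspace of $\widehat X$ defined by a condition $q(f_k)\to0$, where $q$ is a continuous seminorm. Finitely many commuting operators on $X$ which leave $Y$ invariant have a joint approximate eigenvalue on $Y$ \cite{SZ}. By a diagonal argument they have a joint eigenvector in $Y$.

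\begin{lemma}\label{strong}
Let $W_k$ be invertible isometries. If $W_k^{-1}PW_k\to\widetilde P$ strongly, then $\sa(\widetilde P)\subseteq\sa(P)$. The same inclusion holds for the generators of two contraction $C_0$-semigroups if $W_k^{-1}P(t)W_k\to\widetilde P(t)$ strongly for each $t$.
\end{lemma}
\begin{proof}
A lower bound for $P-\zeta$ passes to the limit. For semigroups, apply this to the resolvents at $1$, which converge strongly by dominated convergence.
\end{proof}

\begin{lemma}\label{fourier}
Let $G$ generate a $C_0$-semigroup $U$ on a Hilbert space, and let $\psi_k$ be unit vectors with $U(1)\psi_k-e^\alpha\psi_k\to0$. Then there are $m_k\in\Z$ and unit vectors $\psi_k'$ with $(G-\alpha-2\pi im_k)\psi_k'\to0$. Given finitely many sequences $(R_k)$ of closed operators commuting with $U$ such that $R_k\psi_k\to0$, we can also arrange that $R_k\psi_k'\to0$.
\end{lemma}
\begin{proof}
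We may take $\alpha=0$. Let $U_m=\int_0^1e^{-2\pi imt}U(t)\,dt$. Then $(G-2\pi im)U_m=U(1)-I$, and $U_m^2$ is the $m$-th Fourier coefficient of $U(t)(tI+(1-t)U(1))$ on $[0,1]$. By Parseval's identity, $\sum_m\|U_m^2\psi_k\|^2$ stays away from $0$, whereas $\sum_m\|(G-2\pi im)U_m^2\psi_k\|^2$ and $\sum_m\|R_kU_m^2\psi_k\|^2$ tend to $0$. So a suitable $U_{m_k}^2\psi_k$ can be normalized to give $\psi_k'$.
\end{proof}

\subsection{Second quantization}
We refer to \cite{Ja} for the following facts. Let $\gamma$ be a centered Gaussian Radon measure on $E$ and write $L^p=L^p(E,\gamma)$. Let $H\ne\{0\}$ be the complexified reproducing kernel Hilbert space, with inner product $[\cdot,\cdot]$. An operator on $H$ is \emph{real} if it commutes with conjugation. Let $h\mapsto\phi_h$ be the canonical isometry of $H$ onto the first Wiener chaos. The functions $e_h=\exp(\phi_h-\frac12[h,\bar h])$ span a dense subspace of $L^p$. For $h=x+iy$ with $x,y$ real, put
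$$J_ph=(p-1)x+iy,\qquad |h|_p^2=\Re[h,J_ph]=(p-1)\|x\|^2+\|y\|^2 .$$
Then $\|e_h\|_p=\exp(\frac12|h|_p^2)$.

For bounded $M$, the operator $\G(M)$ acts on the $n$-th chaos as the $n$-th symmetric tensor power of $M$. Each chaos is complemented in $L^p$, and on it the $L^p$-norm and the $L^2$-norm are equivalent. If $T$ is a real contraction, then
\begin{equation}\label{mehler}
\G(T)f(X)=\E(f(Y)\mid X),
\end{equation}
where $X,Y$ are jointly Gaussian with law $\gamma$ and $\E\,\phi_g(Y)\overline{\phi_h(X)}=[Tg,h]$. So $\G(T)$ is a positive contraction on $L^p$. The same holds for real contractions between two different spaces. By the Marcinkiewicz-Zygmund theorem, bounded operators on $L^p$ extend boundedly to Hilbert space valued functions.

Call a complex-linear operator $M$ a \emph{$p$-contraction} if $|Mh|_p\le|h|_p$ for all $h$. Real contractions are $p$-contractions.

\begin{lemma}\label{hyper}
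If $M$ is a $p$-contraction, then $\G(M)$ extends to a contraction $\G_p(M)$ on $L^p$, and $\G_p(M)e_h=e_{Mh}$. If $M(\omega)$ is a holomorphic family of $p$-contractions, then $\G_p(M(\omega))$ is holomorphic in operator norm.
\end{lemma}
\begin{proof}
The norms $|\cdot|_p$ and $|\cdot|_{p'}$ are dual and $\G(M)^*=\G(M^*)$, so we may assume $p\ge2$. Let $f$ be a polynomial, and for $0\le s\le1$ put $M_sh=(\sqrt s\,h,\sqrt{1-s}\,Mh)$. Then $g=\G(M_s)f$ is a polynomial on $E\times E$. With $N_j$ and $D_j$ the number operator and the gradient in the $j$-th variable, and $\xi=(\G(M_s)\otimes I)Df$, we have
$$\partial_sg=\frac{N_1g}{2s}-\frac{N_2g}{2(1-s)},\qquad D_1g=\sqrt s\,\xi,\qquad D_2g=\sqrt{1-s}\,M\xi.$$
Put $\kappa=\bar g/|g|$. Integration by parts gives $\E|g|^{p-2}\Re(\bar gN_jg)=\E|g|^{p-2}|\kappa D_jg|_p^2$. Hence
$$\frac d{ds}\E|g|^p=\frac p2\,\E|g|^{p-2}\bigl(|\kappa\xi|_p^2-|M\kappa\xi|_p^2\bigr)\ge0.$$
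Comparing $s=0$ with $s=1$ gives $\|\G(M)f\|_p\le\|f\|_p$. The formula for $\G_p(M)e_h$ follows from the chaos expansion. Holomorphy follows from the uniform bound and the holomorphy of $e_{M(\omega)h}$.
\end{proof}

\subsection{The sector of a generator}
Let $A$ generate a real contraction semigroup on $H$. This includes $A=T-I$ for a real contraction $T$. Define the closed cone
$$\K_p(A)=\Bigl\{\lim_{k\to\infty}[Ah_k,J_ph_k]:\ h_k\in\mathscr D(A),\ Ah_k\to0\Bigr\}.$$
Let $\vt(A)\in[0,\pi/2]$ be the supremum of $|\arg(-w)|$ over $w\in\K_2(A)\setminus\{0\}$, and define $\Cc_p(A)$ by \eqref{sector} with $\vt=\vt(A)$. If $\K_2(A)=\{0\}$, put $\vt(A)=0$ and $\Cc_p(A)=\{0\}$ instead.

\begin{lemma}\label{cone}
\begin{enumerate}
\item $\K_2(A)=\{0\}$ if and only if $A$ has closed range.
\item If $\vt(A)<\pi/2$, then $\K_p(A)=\Cc_p(A)$. If $\vt(A)=\pi/2$, then $i\R\subseteq\K_p(A)$.
\item $\vt(A^*)=\vt(A)$ and $\Cc_{p'}(A^*)=\Cc_p(A)$.
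\item $\K_p(B)=\K_p(A)$ for $B=(I-A)^{-1}-I$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By homogeneity, $\K_2(A)=\{0\}$ means that $|[Ah,h]|\le C\|Ah\|^2$. By polarization this is equivalent to $|[Ag,h]|\le C\|Ag\|\|Ah\|$. Since $H$ is the orthogonal sum of $\ker A$ and $\overline{\operatorname{ran}A}$, it says that $A$ is bounded below on $(\ker A)^\perp$.

(2) For $h=x+iy$, let $s\ge0$ be the symmetric part of the $2\times2$ matrix of the form $-[A\,\cdot,\cdot]$ on the pair $(x,y)$. Let $b=\frac12([Ay,x]-[Ax,y])$. Then
\begin{equation}\label{ell}
[Ah,J_ph]=\ell_p(s,b):=-(p-1)s_{11}-s_{22}+i\bigl(pb-(p-2)s_{12}\bigr).
\end{equation}
Let $\mathcal M$ be the set of limits of $(s,b)$ along sequences with $Ah_k\to0$. A bound for $\ell_p(s,b)$ bounds $(s,b)$, so $\K_p(A)=\ell_p(\mathcal M)$. Taking linear combinations of $x$ and $y$, we see that $\mathcal M$ is invariant under $(s,b)\mapsto(gsg^\top,b\det g)$ for every real $2\times2$ matrix $g$. If $\K_2(A)=\{0\}$, then $\mathcal M=\{0\}$. If $\vt(A)=\pi/2$, then $\mathcal M$ contains $(0,b)$ for all $b$.

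In the remaining case put $c=\tan\vt(A)$. On $\mathcal M$ we have $2|b|\le c\operatorname{tr}s$. Optimizing over $g$ with $\det g=1$ gives $|b|\le c\sqrt{\det s}$. By the Cauchy-Schwarz inequality,
$$|\Im\ell_p|\le\sqrt{(p-2)^2+p^2c^2}\,\sqrt{s_{11}s_{22}}\le c_p|\Re\ell_p|,\qquad c_p:=\frac{\sqrt{(p-2)^2+p^2c^2}}{2\sqrt{p-1}}.$$
Since $c_p=\tan\vt_p$, this proves $\K_p(A)\subseteq\Cc_p(A)$.

Conversely, some nonzero $(s,b)\in\mathcal M$ has $2b=c\operatorname{tr}s$. If $c>0$, this forces $s$ to be scalar, so $(gg^\top,c\det g)\in\mathcal M$ for all $g$. Take $g$ with rows $(\cos\alpha,\sin\alpha)/\sqrt{p-1}$ and $(1,0)$. As $\alpha$ varies, $\ell_p$ covers the segment $-2+2ic_p[-1,1]$. If $c=0$, then $(\xi\xi^\top,0)\in\mathcal M$ for all $\xi\in\R^2$. With $\xi=(\cos\alpha/\sqrt{p-1},\sin\alpha)$ we cover $-1+ic_p[-1,1]$.

(3) Let $Ah_k\to0$ and $[Ah_k,h_k]\to w\notin\R$. Choose $t_k\to\infty$ with $t_k\|Ah_k\|^2\to0$, and put $u_k=(I-t_kA)h_k$ and $g_k=(I-t_kA^*)^{-1}u_k$. Computing $[A(I-t_kA)^{-1}u_k,u_k]$ in two ways gives
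$$\overline{[A^*g_k,g_k]}-t_k\|A^*g_k\|^2=[Ah_k,h_k]-t_k\|Ah_k\|^2\to w.$$
Both terms on the left have nonpositive real part. So $t_k\|A^*g_k\|^2$ is bounded, and $\bar w+a\in\K_2(A^*)$ for some $a\ge0$. Thus $\vt(A^*)\ge\vt(A)$, and equality follows by symmetry. Now use (1), the closed range theorem, and $\vt_p=\vt_{p'}$.

(4) For $g=(I-A)h$ we have $Bg=Ah$ and $[Bg,J_pg]=[Ah,J_ph]-[Ah,J_pAh]$.
\end{proof}

\section{The $L^p$-spectrum of second quantized contractions}

Let $T$ be a real contraction on $H$. Put
$$B=T-I,\qquad d(h)=-\Re[Bh,h],\qquad \delta_m(h)=\|h\|^2-\|T^mh\|^2 .$$
Both $d$ and $\delta_m$ are nonnegative quadratic forms, and $d(x+iy)=d(x)+d(y)$ for real $x,y$. One checks that
\begin{equation}\label{elem}
\begin{gathered}
2d(h)=\delta_1(h)+\|Bh\|^2,\qquad \|B^*h\|^2\le2d(h),\\
d(Th)\le9d(h),\qquad \delta_m(Bh)\le4\delta_{m+1}(h).
\end{gathered}
\end{equation}
Since $\|Bh\|^2\le2d(h)$, we have $\vt(B)<\pi/2$ if and only if $|[Bh,h]|\le Cd(h)$. By polarization this is equivalent to
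\begin{equation}\label{sect}
|[Bg,h]|\le C\,d(g)^{1/2}d(h)^{1/2}\qquad(g,h\in H).
\end{equation}

We begin with two ways of producing spectrum. For $h=x+iy$ define
$$W_hf=\|e_h\|_p^{-1}\,e_h\,f(\cdot-px).$$
By the Cameron-Martin formula this is an invertible isometry of $L^p$, and
\begin{equation}\label{weyl}
W_he_g=\|e_h\|_p^{-1}\exp(-[g,J_ph])\,e_{g+h}.
\end{equation}

\begin{lemma}\label{cloud}
Let $Bh_k\to0$ and $[Bh_k,J_ph_k]\to w$, and assume that $\vt(B)<\pi/2$ or $\Re w=0$. Let $T'=I+B'$ be a real contraction with $B'=tB+B^2Z$, where $t\ge0$ and $Z$ is bounded and commutes with $B$. Then $B'h_k\to0$, $[B'h_k,J_ph_k]\to tw$, and
$$W_{h_k}^{-1}\G_p(T')W_{h_k}\to e^{tw}\G_p(T')\quad\text{strongly}.$$
\end{lemma}
\begin{proof}
Put $v_k=J_ph_k$. Then $Bv_k\to0$ and $d(v_k)$ is bounded. We claim that $[Bg,v_k]\to0$ for every $g\in H$. If $\Re w=0$, then $d(v_k)\to0$, so $B^*v_k\to0$ by \eqref{elem}. If \eqref{sect} holds, the form $a(g,h)=[Bg,h]$ is bounded and coercive on the Hilbert space obtained by completing $H$ for the seminorm $d^{1/2}$. A weak limit point $v$ of $(v_k)$ in this space satisfies $a(v,\cdot)=0$, so $v=0$. This proves the claim.

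It follows that $[B'g,v_k]\to0$ for all $g$. Since $B^*v_k$ is bounded,
$$[B'h_k,v_k]=t[Bh_k,v_k]+[ZBh_k,B^*v_k]\to tw.$$
By \eqref{weyl},
$$W_{h_k}^{-1}\G_p(T')W_{h_k}e_g=\exp\bigl([B'g+B'h_k,v_k]\bigr)\,e_{T'g+B'h_k}\to e^{tw}e_{T'g}.\qedhere$$
\end{proof}

Suppose that $\vt(B)<\pi/2$ and $w\in\Cc_p(B)$, or that $\vt(B)=\pi/2$ and $w\in i\R$. Then
\begin{equation}\label{invariance}
e^w\sigma(\G_p(T))\subseteq\sigma(\G_p(T)).
\end{equation}
For the approximate point spectrum this follows from Lemmas \ref{strong}, \ref{cone} and \ref{cloud}. For general $\zeta\in\sigma(\G_p(T))$, the path $e^{sw}\zeta$, $s\ge0$, cannot leave the spectrum without meeting its boundary. From that point on it stays in the approximate point spectrum.

\begin{lemma}\label{clock}
Let $\|h_k\|=|\lambda_k|=1$ and $Th_k-\lambda_kh_k\to0$, and put $g_k=\phi_{h_k}/|\phi_{h_k}|$. Then $\bar g_k\G_p(T)g_k-\lambda_k\G_p(T)\to0$ strongly. The same holds for products of a fixed number of such sequences $g_k$ and their conjugates, with the corresponding products in place of $\lambda_k$.
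\end{lemma}
\begin{proof}
With $X,Y$ as in \eqref{mehler},
$$\E|\phi_{h_k}(Y)-\lambda_k\phi_{h_k}(X)|^2=2-2\Re[Th_k,\lambda_kh_k]\to0.$$
Also $\gamma(|\phi_{h_k}|<\e)\le C\e$ uniformly in $k$. Hence $\overline{g_k(X)}g_k(Y)-\lambda_k\to0$ in probability, and this property passes to products and conjugates. Now use \eqref{mehler} and dominated convergence.
\end{proof}

Call $T$ \emph{admissible} if $\sigma(T)\cap\T\subseteq\{1\}$ and $\vt(B)<\pi/2$. The Katznelson-Tzafriri theorem \cite{KT} states that the first condition implies $\|T^mB\|\to0$.

\begin{lemma}\label{key}
Let $T$ be admissible.
\begin{enumerate}
\item There is an $m_0$ such that $d(h)\le C\delta_{m_0}(h)$ for all $h$.
\item Let $V=\omega B+B^2Z$, where $\omega\in\C$ and $Z$ is bounded and commutes with $T$. Then $T^m(I+V)$ is a $p$-contraction for all $m\ge C(1+|\omega|+\|Z\|)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Put $g=Bh$. With $\delta_1(\cdot,\cdot)$ the polarization of $\delta_1$, we have the identity
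$$\|g\|^2=-[Bg,Th]-\delta_1(g,h).$$
By \eqref{elem} and \eqref{sect}, $2d(h)\le3\delta_2(h)+Cd(g)^{1/2}d(h)^{1/2}$ and $2d(g)\le4\delta_2(h)+\|B^2h\|^2$. Therefore $d(h)\le C_1(\delta_2(h)+\|B^2h\|^2)$. Moreover,
$$\|B^2h\|^2=\|T^mB^2h\|^2+\delta_m(B^2h)\le2\|T^mB\|^2d(h)+16\delta_{m+2}(h).$$
Choose $m$ with $4C_1\|T^mB\|^2\le1$ and put $m_0=m+2$.

(2) Let $\nu=|\omega|+\|Z\|$, and suppose first that $\nu\le1$. By \eqref{elem} and \eqref{sect},
$$|[Vh,J_ph]|\le|\omega||[Bh,J_ph]|+\|Z\|\|Bh\|\|B^*J_ph\|\le C\nu\,d(h),$$
and $\|Vh\|^2\le C\nu\,d(h)$. Hence $|(I+V)h|_p^2\le|h|_p^2+C\nu\,d(h)$. Apply this to $T^{m_0}h$:
$$|T^{m_0}(I+V)h|_p^2\le|h|_p^2-\min\{1,p-1\}\,\delta_{m_0}(h)+C\nu\,9^{m_0}d(h).$$
By (1), there is $\nu_0>0$ such that $T^{m_0}(I+V)$ is a $p$-contraction whenever $\nu\le\nu_0$.

For general $V$, $|\tau|=2$ and $k\ge\nu$, the power series shows that $e^{\tau V/k}-I$ has the same form as $V$, with $\nu$ replaced by at most $C\nu/k$. So $T^{km_0}e^{\tau V}=(T^{m_0}e^{\tau V/k})^k$ is a $p$-contraction for $k\ge C(1+\nu)$. Finally, the $p$-contractions form a closed convex set, and
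$$I+V=\frac1{2\pi}\int_0^{2\pi}(1+\cos\alpha)\exp(2e^{i\alpha}V)\,d\alpha.\qedhere$$
\end{proof}

Let $\mathscr R$ be the bicommutant of $T$. Let $\mathscr B$ be the bicommutant in $\mathscr L(L^p)$ of the operators $\G_p(M)$, where $M\in\mathscr R$ is a $p$-contraction. Both are commutative, inverse closed Banach algebras.

\begin{proposition}\label{factor}
Let $T$ be admissible and let $\chi$ be a character of $\mathscr B$ with $\zeta:=\chi(\G_p(T))\ne0$. Then
$$\Phi(\omega):=\zeta^{-m}\chi\bigl(\G_p(T^m(I+\omega B))\bigr)\qquad(m\text{ large})$$
defines an entire function, and
$$\Phi(\omega)=e^{w\omega}\prod_j(1+\omega\mu_j),\qquad w\in\Cc_p(B),\quad\mu_j\in\sigma(B),\quad\sum_j|\mu_j|<\infty.$$
\end{proposition}
\begin{proof}
The operators $M=I+\omega B+B^2Z$ with $\omega\in\C$ and $Z\in\mathscr R$ form a semigroup. By Lemma \ref{key}, $F(M)=\zeta^{-m}\chi(\G_p(T^mM))$ is defined for large $m$. It is independent of $m$ and multiplicative, and $|F(M)|\le1$ if $M$ is a $p$-contraction. By Lemmas \ref{hyper} and \ref{key}, $\Phi(\omega)=F(I+\omega B)$ is entire, with $\Phi(0)=1$ and $|\Phi(\omega)|\le e^{C(1+|\omega|)}$.

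If $I+\omega B$ is invertible, its inverse $I-\omega B+\omega^2B^2(I+\omega B)^{-1}$ belongs to the semigroup, and
\begin{equation}\label{inverse}
\Phi(\omega)\,F\bigl((I+\omega B)^{-1}\bigr)=1.
\end{equation}
So the zeros of $\Phi$, listed with multiplicity, are $-1/\mu_j$ with $\mu_j\in\sigma(B)$. Lindel\"of's theorem \cite[Theorem 2.10.1]{Bo} states that, for an entire function of exponential type, the sums of the reciprocals of the zeros in the discs $|\omega|\le r$ are bounded in $r$. The $\mu_j$ lie in the closed numerical range of $B$, so $|\mu_j|\le-C\Re\mu_j$ by \eqref{sect}. Hence $\sum|\mu_j|<\infty$. Hadamard's theorem now gives the factorization with some $w\in\C$.

To locate $w$, let $\tau\ne0$ satisfy $\Re(\tau w')<0$ for all nonzero $w'\in\Cc_p(B)$. Then
$$\Re\bigl(\tau[Bh,J_ph]\bigr)\le C\|Bh\|^2\qquad(h\in H).$$
Otherwise, normalizing $|[Bh,J_ph]|=1$, we would find $w'\in\K_p(B)=\Cc_p(B)$ with $|w'|=1$ and $\Re(\tau w')\ge0$. For large $r>0$ it follows that
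$$|(I-r\tau B)h|_p^2=|h|_p^2-2r\Re\bigl(\tau[Bh,J_ph]\bigr)+r^2|\tau Bh|_p^2\ge|h|_p^2.$$
Also, $I-r\tau B$ is invertible for large $r$. Indeed, if $\Cc_p(B)\ne\{0\}$, then $\Re\tau>0$. If $\Cc_p(B)=\{0\}$, then $B$ is the direct sum of a zero operator and an invertible one. So $(I-r\tau B)^{-1}$ is a $p$-contraction, and \eqref{inverse} gives
$$0\le\log|\Phi(-r\tau)|\le-r\Re(\tau w)+\sum_j\log(1+r|\tau\mu_j|)=-r\Re(\tau w)+o(r).$$
Thus $\Re(\tau w)\le0$ for all such $\tau$, which means that $w\in\Cc_p(B)$.
\end{proof}

Say that $T$ \emph{splits} if it is the orthogonal sum of a unitary operator and an operator of spectral radius less than $1$. Either summand may be absent.

\begin{lemma}\label{circles}
If $T$ does not split, then $\sigma(\G_p(T))$ meets every circle $|\zeta|=e^{-a}$, $a>0$.
\end{lemma}
\begin{proof}
By \cite[Theorem 3.3]{Ne}, the spectrum of $\G(T)$ on the $n$-th chaos is the set of products of $n$ points of $\sigma(T)$. Hence
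\begin{equation}\label{products}
\Pi(T)\subseteq\sigma(\G_p(T)).
\end{equation}
This proves the lemma if $\sigma(T)\setminus\T$ accumulates at $\T$. Otherwise, let $H_1$ be the spectral subspace belonging to $\sigma(T)\cap\T$. If $T$ were isometric on $H_1$, then $H_1$ would reduce $T$ and $T$ would split. So $\delta_1(x_0)>0$ for some real $x_0\in H_1$.

Suppose that the spectrum of $P=\G_p(T)$ misses the circle $|\zeta|=e^{-a}$. The Riesz decomposition gives $\e>0$ such that
$$\|P^mf\|\le Ce^{-\e m}\bigl(e^{-am}\|f\|+e^{am}\|P^{2m}f\|\bigr)\qquad(m\ge1,\ f\in L^p).$$
For $f=e_{ix}$ with $x$ real, this reads
$$1\le Ce^{-\e m}\bigl(e^{\delta_m(x)/2-am}+e^{am-\delta_m(T^mx)/2}\bigr).$$
Fix $m$ with $C^{-1}e^{\e m}-1\ge e^{\e m/2}$. If $\delta_m(T^mx)>0$, scale $x$ so that $\delta_m(T^mx)=2am$. We obtain $\delta_m(x)\ge(1+\frac\e{2a})\delta_m(T^mx)$, and this then holds for all real $x$. Thus
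$$\|(T|_{H_1})^{-jm}x_0\|^2\ge(1+\tfrac\e{2a})^j\delta_m(x_0)\qquad(j\ge1).$$
This is impossible, since $(T|_{H_1})^{-1}$ has spectral radius $1$.
\end{proof}

Let $\mathbb G$ be the closed subgroup of $\T$ generated by $\sigma(T)\cap\T$. Define
$$\Cc_p[T]=\begin{cases}\Cc_p(T^N-I)&\text{if $\mathbb G$ has finite order $N$},\\ \{0\}&\text{if $\mathbb G=\T$ and $T$ splits},\\ \{w:\Re w\le0\}&\text{if $\mathbb G=\T$ and $T$ does not split}.\end{cases}$$

\begin{theorem}\label{A}
For every real contraction $T$ and every $p\in(1,\infty)$,
$$\sigma(\G_p(T))=\overline{\Pi(T)\cdot\exp\Cc_p[T]}.$$
\end{theorem}
\begin{proof}
\emph{Case 1: $T$ is admissible.} The inclusion $\supseteq$ follows from \eqref{products} and \eqref{invariance}. A nonzero $\zeta\in\sigma(\G_p(T))$ equals $\chi(\G_p(T))$ for some character $\chi$ of $\mathscr B$. By Proposition \ref{factor}, $\zeta=\Phi(1)=e^w\prod_j(1+\mu_j)$ belongs to the right hand side. If $0$ does not belong to the right hand side, then $\sigma(T)=\{1\}$ and $B$ has closed range. Then $T=I$, and $0\notin\sigma(\G_p(T))$.

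\emph{Case 2: $\mathbb G=\{1\}$ and $\vt(B)=\pi/2$.} The spectrum is rotation invariant by \eqref{invariance}. If $T$ were split, its unitary part would be the identity and $B$ would have closed range. So $T$ does not split, and by Lemma \ref{circles} the spectrum is the closed unit disc, as asserted.

For the other cases, note that both sides are invariant under multiplication by $\mathbb G$. For the right hand side this holds because $\mathbb G\subseteq\overline{\Pi(T)}$. For the left hand side it follows from Lemmas \ref{strong} and \ref{clock}, applied to $\G_p(T)$ and to its adjoint $\G_{p'}(T^*)$.

\emph{Case 3: $\mathbb G$ has order $N$.} By Cases 1 and 2 for $T^N$, the two sides have the same image under $\zeta\mapsto\zeta^N$. Being $\mathbb G$-invariant, they coincide.

\emph{Case 4: $\mathbb G=\T$.} If $T$ does not split, apply Lemma \ref{circles}. Otherwise write $T=U\oplus T_2$ with $U$ unitary. Then $\G_p(T)$ is the commuting product of the invertible isometry $\G_p(U\oplus I)$ and of $\G_p(I\oplus T_2)$. By Fubini's theorem and Case 1, the spectrum of the second factor lies in $\overline{\Pi(T_2)}$. So $\sigma(\G_p(T))\subseteq\T\cdot\overline{\Pi(T_2)}\subseteq\overline{\Pi(T)}$, and \eqref{products} gives equality.
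\end{proof}

\section{The $L^p$-spectrum of second quantized semigroup generators}

Let $A$ generate a real contraction semigroup $S$ on $H$, and let $L_p$ be the generator of $P_p(t)=\G_p(S(t))$. The adjoint semigroup is $\G_{p'}(S(t)^*)$. Put $\Sigma_0(A)=\{0\}$ and
$$\Sigma_n(A)=\Bigl\{\lim_{k\to\infty}\sum_{j=1}^n\lambda_{j,k}:\ \lim_{k\to\infty}\rho_A(\lambda_{j,k})=0,\ j=1,\dots,n\Bigr\},\qquad\Sigma(A)=\bigcup_{n\ge0}\Sigma_n(A).$$
The set $\Sigma(A)$ contains $\sigma(A)$, is closed under addition and conjugation, and equals $\Sigma(A^*)$. Let $A^{(n)}$ be the generator of $S(t)^{\otimes n}$ on $H^{\otimes n}$. We write $M_{[j]}$ for an operator $M$ acting on the $j$-th tensor factor.

\begin{lemma}\label{chaos}
We have $\sigma(A^{(n)})\subseteq\Sigma_n(A)\subseteq\sigma(L_p)$.
\end{lemma}
\begin{proof}
For the first inclusion it suffices, by duality, to consider $z\in\sa(A^{(n)})$. Take a joint eigenvector of the operators $S(1)_{[j]}$ in the space of sequences satisfying \eqref{approx} with $t_0=1$. The product of the eigenvalues is $e^z$, so none is zero. We obtain unit vectors $\psi_k$ with $(A^{(n)}-z)\psi_k\to0$ and $S(1)_{[j]}\psi_k-e^{\alpha_j}\psi_k\to0$ for all $j$. Apply Lemma \ref{fourier} to $S_{[1]},\dots,S_{[n]}$ in turn, each time preserving all the other relations. This yields unit vectors $\psi_k'$ with $(A^{(n)}-z)\psi_k'\to0$ and $(A_{[j]}-\lambda_{j,k})\psi_k'\to0$. Hence $\rho_A(\lambda_{j,k})\to0$ and $\sum_j\lambda_{j,k}\to z$.

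Now let $z=\lim_k\sum_j\lambda_{j,k}\in\Sigma_n(A)$. If two of the $\lambda_{j,k}$ are interior points of $\sigma(A)$, move them horizontally in opposite directions until one reaches the boundary. So we may assume that for each $k$ at most one is an interior point. After passing to a subsequence, and if necessary to adjoints, there are unit vectors $x_{j,k}$ with $(A-\lambda_{j,k})x_{j,k}\to0$. The symmetrizations of $x_{1,k}\otimes\dots\otimes x_{n,k}$ have norms bounded below, by \cite[(3.8)]{Ne}. They form an approximate eigenvector for $z$ in the $n$-th chaos.
\end{proof}

For the rest of this section,
$$T=(I-A)^{-1},\qquad B=T-I=AT.$$
Put $Z_t=(I-A)\int_0^tS(s)\,ds$ and $Z_t'=\int_0^tZ_s\,ds-Z_t$. These bounded operators commute with $S$, and
\begin{equation}\label{expand}
Z_t=tI+BZ_t',\qquad S(t)-I=BZ_t=tB+B^2Z_t'.
\end{equation}
So Lemma \ref{cloud} applies to $T'=S(t)$. If $\vt(A)<\pi/2$, then Lemmas \ref{strong}, \ref{cone} and \ref{chaos}, with the path argument used for \eqref{invariance}, give
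\begin{equation}\label{lower}
\overline{\Sigma(A)+\Cc_p(A)}\subseteq\sigma(L_p).
\end{equation}

\begin{lemma}\label{periodic}
Let $\beta>0$ and $t_0=2\pi/\beta$. If $i\beta\in\Sigma(A)$ or $\vt(A)=\pi/2$, then
$$\sigma(L_p)=\{z\in\C:\ e^{t_0z}\in\sigma(P_p(t_0))\}.$$
\end{lemma}
\begin{proof}
We first find unimodular functions $g_k$ and invertible isometries $W_k$ with
\begin{equation}\label{harm}
\bar g_k^{\,m}W_k^{-1}P_p(t)W_kg_k^m\to e^{im\beta t}P_p(t)\quad\text{strongly}\qquad(m\in\Z,\ t\ge0).
\end{equation}
Suppose that $i\beta=\lim_k\sum_j\lambda_{j,k}\in\Sigma_n(A)$. Since $\rho_A(\lambda)\ge\Re\lambda$, we have $\Re\lambda_{j,k}\to0$, and we may take the $\lambda_{j,k}$ purely imaginary. There are then unit vectors $h_{j,k}$ with $(A-\lambda_{j,k})h_{j,k}\to0$. By Lemma \ref{clock}, \eqref{harm} holds with $W_k=I$ and $g_k=\prod_j\phi_{h_{j,k}}/|\phi_{h_{j,k}}|$.

Suppose instead that $\vt(A)=\pi/2$, and let $x_k+iy_k$ be a sequence exhibiting $i\beta\in\K_p(B)$. By \eqref{ell}, $x_k+imy_k$ exhibits $im\beta$. Put $g_k=\exp(i\phi_{y_k})$ and $W_k=W_{x_k}$. Then $W_kg_k^m$ is a scalar multiple of $W_{x_k+imy_k}$, and Lemma \ref{cloud} gives \eqref{harm}.

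Let $\mathcal X=L^p(\R/t_0\Z;L^p)$. Translating the variable $s\in\R/t_0\Z$ by $\beta^{-1}\arg g_k$ and then applying $W_k$ defines an invertible isometry $\mathcal J_k$ of $\mathcal X$. It maps $e^{im\beta s}f$ to $e^{im\beta s}W_k(g_k^mf)$. By \eqref{harm}, $\mathcal J_k^{-1}(I\otimes P_p(t))\mathcal J_k$ converges strongly to the semigroup
$$\mathcal P(t)F(s)=P_p(t)F(s+t).$$
By Lemma \ref{strong}, every approximate eigenvalue of the generator of $\mathcal P$ lies in $\sa(L_p)$.

Let $f_k$ be an approximate eigenvector of $P_p(t_0)$ for $e^{t_0z}$. Put $F_k(s)=e^{zs}P_p(-s)f_k$ for $-t_0<s\le0$. The norms $\|F_k\|$ are bounded below. For $0\le t\le t_0$, the value of $e^{-tz}\mathcal P(t)F_k-F_k$ at $s$ is either $0$ or $e^{zs}P_p(-s)(e^{-t_0z}P_p(t_0)f_k-f_k)$. So $z\in\sa(L_p)$ by \eqref{approx}. The hypothesis also holds for $A^*$, and duality completes the proof of $\supseteq$. The inclusion $\subseteq$ holds for every $C_0$-semigroup.
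\end{proof}

We turn to the condition
\begin{equation}\label{R}
\sigma(A)\cap i\R\subseteq\{0\}\qquad\text{and}\qquad\limsup_{\beta\in\R,\ |\beta|\to\infty}\|(i\beta-A)^{-1}\|<\infty .
\end{equation}

\begin{lemma}\label{S1}
Assume \eqref{R}. Then $\sigma(S(1))\cap\T\subseteq\{1\}$. If also $\vt(A)<\pi/2$, then for all large integers $m$:
\begin{enumerate}
\item $\|S(m)B\|\le\frac12$;
\item $S(m)(I-B)$ and $S(m)(I-\omega B^2)$, $|\omega|<2$, are $p$-contractions;
\item $h\mapsto(S(m)h,\e Bh)$ is a contraction from $H$ to $H\oplus H$ for some $\e>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first assertion follows from Lemma \ref{fourier}. Put $B_1=S(1)-I=BZ_1$. We claim that $Z_1$ is invertible. Suppose that $Z_1\psi_k\to0$ for unit vectors $\psi_k$. Then $B_1\psi_k\to0$, and Lemma \ref{fourier} gives unit vectors with $Z_1\psi_k'\to0$ and $(A-2\pi im_k)\psi_k'\to0$. By \eqref{R}, $m_k=0$ eventually, so $B\psi_k'\to0$. This contradicts $Z_1=I+BZ_1'$. The same argument applies to $Z_1^*$, which proves the claim. Hence
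\begin{equation}\label{BB1}
B=B_1Z_1^{-1}=B_1+B_1^2Z,\qquad Z=-Z_1'Z_1^{-2}.
\end{equation}

Put $d_1(h)=-\Re[B_1h,h]$. By \eqref{BB1} and \eqref{elem},
$$|[Bh,h]-[B_1h,h]|\le C\|B_1h\|\|B_1^*h\|\le Cd_1(h).$$
If $\vt(A)<\pi/2$, then $B$ satisfies \eqref{sect}, and we obtain $|[B_1h,h]|\le Cd_1(h)$. So $S(1)$ is admissible. In view of \eqref{BB1}, assertion (1) follows from the Katznelson-Tzafriri theorem. Assertions (2) and (3) follow from parts (2) and (1) of Lemma \ref{key} for $S(1)$.
\end{proof}

Proposition \ref{factor} requires a character that does not vanish on $\G_p(T)$. The next lemma achieves this by moving the high frequencies into separate tensor factors. Let $X_n=L^p(E,\gamma;H^{\otimes n})$. Operators on $L^p$ and on $H^{\otimes n}$ act on $X_n$ in the natural way. Fix $z\in\C$. Let $Y_n\subseteq\widehat{X_n}$ consist of the classes of bounded sequences $(f_k)$ with
$$\sup_{0\le t\le1}\|(P_p(t)\otimes S(t)^{\otimes n}-e^{tz})f_k\|\to0,\qquad T_{[j]}f_k\to0\quad(j=1,\dots,n).$$

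\begin{lemma}\label{extract}
Assume \eqref{R} and $\vt(A)<\pi/2$, and let $z\in\sa(L_p)$. Then there is an $n$ such that $Y_n\ne\{0\}$ and $\G_p(T)$ is injective on $Y_n$.
\end{lemma}
\begin{proof}
Fix $m$ as in Lemma \ref{S1}, large enough for both $A$ and $A^*$. We have $Y_0\ne\{0\}$. On $Y_n$ each $B_{[j]}$ equals $-I$, so $Y_n\ne\{0\}$ implies $|e^{mz}|\le\|S(m)B\|^n\le2^{-n}$. Let $n$ be maximal with $Y_n\ne\{0\}$, and suppose that $\G_p(T)f=0$ for some nonzero $f\in Y_n$. We construct a nonzero element of $Y_{n+1}$.

There are bounded operators $\mathcal D:X_n\to X_{n+1}$ and $\mathcal E:X_{n+1}\to X_n$ with
\begin{align*}
\mathcal D(e_h\otimes\xi)&=e_{S(m)h}\otimes\xi\otimes Bh,\\
\mathcal E(e_h\otimes\xi\otimes g)&=\partial_s|_{s=0}\,e_{S(m)h+sBg}\otimes\xi .
\end{align*}
Indeed, the second quantization of the contraction in Lemma \ref{S1}(3) maps $e_h$ to $e_{S(m)h}\otimes e_{\e Bh}$. Projecting onto the first chaos in the second variable gives $\e\mathcal D$; here we use the equivalence of moments for Hilbert space valued Gaussian variables. The operator $\mathcal E$ is the adjoint of the operator $\mathcal D$ built from $A^*$ and $p'$.

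For $|\omega|<2$ put $\Theta(\omega)=\G_p(S(m)(I-\omega B^2))$, and define holomorphic functions
$$u(\omega)=\Theta(\omega)f\in Y_n,\qquad v(\omega)=S(m)_{[n+1]}\Theta(\omega)\mathcal Df\in\widehat{X_{n+1}}.$$
They satisfy
\begin{equation}\label{uv}
\mathcal Du(\omega)=(I-\omega B^2)_{[n+1]}v(\omega),\qquad P_p(2m)u'(\omega)=-\mathcal E\,S(2m)_{[n+1]}v(\omega),
\end{equation}
because the underlying operator identities hold on the vectors $e_h\otimes\xi$.

Each $P_p(t)$ is injective on $Y_n$, so $u(0)=P_p(m)f\ne0$. Since $I-B^2=(I-B)T$, we have $u(1)=\G_p(S(m)(I-B))\G_p(T)f=0$. Thus $u$ has a zero of finite order $r\ge1$ at $\omega=1$. By the second identity in \eqref{uv}, the first nonzero Taylor coefficient $g$ of $v$ at $1$ has order at most $r-1$. The first identity then gives $(I-B^2)_{[n+1]}g=0$. As $I-B=2I-T$ is invertible, $T_{[n+1]}g=0$.

The operator $\mathcal D$ intertwines $P_p(t)\otimes S(t)^{\otimes n}$ with $P_p(t)\otimes S(t)^{\otimes(n+1)}$, and commutes with $T_{[j]}$ for $j\le n$. So $v(\omega)$, and hence $g$, satisfies the other conditions defining $Y_{n+1}$. This contradicts the maximality of $n$.
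\end{proof}

\begin{theorem}\label{B}
Let $p\in(1,\infty)$.
\begin{enumerate}
\item[(a)] Let $\beta>0$ and $t_0=2\pi/\beta$. If $i\beta\in\Sigma(A)$ or $\vt(A)=\pi/2$, then
$$\sigma(L_p)=\bigl\{z\in\C:\ e^{t_0z}\in\overline{\Pi(S(t_0))\cdot\exp\Cc_p[S(t_0)]}\,\bigr\}.$$
\item[(b)] If \eqref{R} holds, then
$$\sigma(L_p)=\overline{\Sigma(A)+\Cc_p(A)}.$$
\end{enumerate}
At least one of these applies whenever the resolvent of $A$ is bounded at infinity on $i\R$.
\end{theorem}
\begin{proof}
Part (a) follows from Lemma \ref{periodic} and Theorem \ref{A}. The last assertion holds because $\sigma(A)\subseteq\Sigma(A)$ and $\sigma(A)$ is symmetric under conjugation.

Assume \eqref{R}. If $\vt(A)=\pi/2$, then $\vt(S(1)-I)=\pi/2$ by Lemma \ref{cloud} and \eqref{expand}. By Lemma \ref{S1} and (a) with $t_0=1$, $\sigma(L_p)$ is the closed left half-plane, as asserted.

Let $\vt(A)<\pi/2$. By \eqref{lower}, Lemma \ref{cone}(3) and duality, it remains to show that every $z\in\sa(L_p)$ lies in $\overline{\Sigma(A)+\Cc_p(A)}$. Take $n$ as in Lemma \ref{extract}. The contraction $T$ is admissible and $\Cc_p(B)=\Cc_p(A)$. For a large integer $l$ put
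$$\Lambda=\frac d{d\omega}\Big|_{\omega=1}\G_p(T^l(I+\omega B))\in\mathscr B .$$
Evaluation on the vectors $e_h$ and the closedness of $L_p$ show that $\Lambda=L_p\G_p(T)^{l+1}$.

Choose a joint eigenvector $f\in Y_n$ with $\G_p(T)f=\zeta f$ and $\Lambda f=\eta f$. Then $\zeta\ne0$. Put $z_1=\eta\zeta^{-l-1}$. The sequence $f_k'=\G_p(T)^{l+1}f_k$ represents a nonzero element of $Y_n$, and $(L_p-z_1)f_k'\to0$. Therefore $(S(t)^{\otimes n}-e^{t(z-z_1)})f_k'\to0$ uniformly for $t\in[0,1]$. It follows that $z-z_1\in\sigma(A^{(n)})\subseteq\Sigma(A)$.

The operators $\G_p(T)-\zeta$ and $\Lambda-\eta$ generate a proper ideal of $\mathscr B$, since they both annihilate $f$. So some character $\chi$ has $\chi(\G_p(T))=\zeta$ and $\chi(\Lambda)=\eta$. In Proposition \ref{factor} we then have $\Phi(1)=\zeta$ and $\zeta^l\Phi'(1)=\eta$. Hence
$$z_1=\frac{\Phi'(1)}{\Phi(1)}=w+\sum_j\frac{\mu_j}{1+\mu_j},\qquad w\in\Cc_p(A).$$
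Each $1+\mu_j$ is a nonzero point of $\sigma((I-A)^{-1})$, so $\mu_j/(1+\mu_j)\in\sigma(A)$. Thus $z\in\overline{\Sigma(A)+\Cc_p(A)}$.
\end{proof}

In both cases $\sigma(L_p)=\overline{\sigma(L_2)+\Cc}$, where $\Cc$ is $\Cc_p[S(t_0)]$ or $\Cc_p(A)$. This is because these cones are convex and contain their counterparts for $p=2$.

\begin{corollary}\label{cor}
\begin{enumerate}
\item If $S$ is eventually norm continuous, then
$$\sigma(L_p)=\overline{\Bigl\{\sum_{j=1}^nk_jz_j:\ k_j\in\N,\ z_j\in\sigma(A),\ n\ge0\Bigr\}+\Cc}.$$
Here $\Cc=\Cc_p(A)$ if $\sigma(A)\cap i\R\subseteq\{0\}$, and $\Cc=\Cc_p[S(2\pi/\beta)]$ if $i\beta\in\sigma(A)$ with $\beta>0$.
\item If $\|S(t)\|<1$ for some $t>0$, then $\sigma(L_p)=\overline{\Sigma(A)}$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) Suppose that $\rho_A(\lambda_k)\to0$, with $\Re\lambda_k$ bounded and $|\Im\lambda_k|\to\infty$. Testing on approximate eigenvectors of $A$ or $A^*$ shows that $\|S(t+\pi/|\Im\lambda_k|)-S(t)\|\not\to0$ for every $t$, which is excluded. So the resolvent is bounded at infinity on $i\R$, and the sequences defining $\Sigma_n(A)$ are bounded. Hence $\Sigma(A)$ is the set of finite sums of points of $\sigma(A)$. In the first case apply (b). In the second case this set contains $i\beta\Z$. Apply (a) together with the spectral mapping theorem $\sigma(S(t))\setminus\{0\}=e^{t\sigma(A)}$ for eventually norm continuous semigroups \cite[Theorem IV.3.10]{EN}.

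(2) The resolvent is bounded on $i\R$ and $A$ is invertible. So (b) applies with $\Cc_p(A)=\{0\}$.
\end{proof}

\section{The $L^p$-spectrum of Ornstein-Uhlenbeck operators}

Let $A$ now generate a $C_0$-semigroup $S$ on a real Banach space $E$, and let $Q\in\mathscr L(E^*,E)$ be positive and symmetric. As in \cite{Ne}, assume that $Q_\infty=\int_0^\infty S(s)QS^*(s)\,ds$ exists in the weak operator topology and is the covariance of a centered Gaussian Radon measure $\mu\neq\delta_0$. Then $S$ restricts to a contraction $C_0$-semigroup $S_\mu$ on the reproducing kernel Hilbert space of $\mu$. The transition semigroup on $L^p(E,\mu)$ is $P_p(t)=\G_p(S_\mu^*(t))$; see \cite{CG} and \cite[Lemma 5.1, Proposition 5.2]{Ne}. The sets and conditions in Theorems \ref{A} and \ref{B} are unchanged on passing to adjoints, so we obtain:

\begin{theorem}
For all $p\in(1,\infty)$ and $t>0$,
$$\sigma(P_p(t))=\overline{\Pi(S_\mu(t))\cdot\exp\Cc_p[S_\mu(t)]}.$$
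Theorem \ref{B} and Corollary \ref{cor} hold for the Ornstein-Uhlenbeck operator $L_p$, with $A_\mu$ and $S_\mu$ in place of $A$ and $S$.
\end{theorem}

A diagonal generator $A_0$ on $H$, with eigenvalues in a strip $-C\le\Re z<0$, always occurs as $A_\mu$. Take for $E$ the sum of the real eigenlines and eigenplanes with summable weights, and let $Q$ be induced by $-(A_0+A_0^*)$. So the following examples can be realized by Ornstein-Uhlenbeck operators.

\begin{example}
Let $A_\mu$ be selfadjoint, with $0$ a nonisolated point of its spectrum; for instance, let it have the eigenvalues $-1/k$, $k\ge1$. Then $\K_2(A_\mu)=(-\infty,0]$, and Corollary \ref{cor} gives
$$\sigma(L_p)=\{z\in\C:\ |\arg(-z)|\le\arcsin|1-2/p|\}.$$
Thus \eqref{old} fails for every $p\ne2$. The spectrum fills the entire sector allowed by the Liskevich-Perelmuter theorem for symmetric Markov semigroups \cite{LP}.
\end{example}

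\begin{example}\label{counter}
Let $p\ne2$. We construct a normal $A_\mu$ such that $\sigma(L_p)\ne\overline{\sigma(L_2)+\Cc'}$ for every cone $\Cc'$.

Put $a=2\sqrt{p-1}/p<1$ and $\theta=\arccos a$, and let $\Cc=\{w:|\arg(-w)|\le\theta\}$. Choose $b,\beta_k\in2\pi\N$ with $b>2\tan\theta$ and $\beta_k\ge3b+\sum_{l<k}2l\beta_l$. Let $A_\mu$ be diagonal with the eigenvalues
$$-\tfrac1k\pm i\beta_k\qquad\text{and}\qquad-1\pm i(k\beta_k+b)\qquad(k\ge1).$$
Then $S_\mu(1)$ is positive and selfadjoint, and $1$ is a nonisolated point of its spectrum. Theorem \ref{A} gives $\sigma(L_p)\subseteq\Cc+2\pi i\Z$. So every cone contained in $\sigma(L_p)$ lies in $\Cc$. It therefore suffices to show that $z_0=-1-a+ib$ belongs to $\sigma(L_p)$ but not to $\overline{\sigma(L_2)+\Cc}$.

The operator $L_2$ is diagonal, and its eigenvalues are the finite sums of those of $A_\mu$. A sum with real part greater than $-2$ has imaginary part $\sum m_k\beta_k+\epsilon b$, with $|m_k|\le2k$ and $\epsilon\in\{0,\pm1\}$. If $\epsilon\ne0$, the sum contains exactly one eigenvalue of the second kind, say with index $k$. It then contains fewer than $k$ terms $-\frac1k\pm i\beta_k$, so $m_k\ne0$. Hence the imaginary part is either $0$ or at least $2b$ in modulus. Since $\Re z_0>-2$ and $b>2\tan\theta$, it follows that $z_0\notin\overline{\sigma(L_2)+\Cc}$.

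On the plane belonging to $-\frac1k\pm i\beta_k$, in suitable polar coordinates, $L=-\frac1kN+\beta_k\partial_\varphi$ with $N=-\Delta+r\partial_r$. Let $\alpha=k/\sqrt{p-1}$ and $f_k=r^\alpha e^{-ik\varphi}$. For large $k$,
$$Nf_k=\bigl(\alpha-(\alpha^2-k^2)r^{-2}\bigr)f_k .$$
Under the probability measure proportional to $|f_k|^p\,d\mu$, the variable $r^2$ is chi-square with $p\alpha+2$ degrees of freedom. So $p\alpha/r^2\to1$ in $p$-th mean, and
$$\|\tfrac1kNf_k-af_k\|_p=o(\|f_k\|_p).$$
Multiply $f_k$ by the linear eigenfunction with eigenvalue $-1+i(k\beta_k+b)$, which depends on independent variables. The products form an approximate eigenvector of $L_p$ for $z_0$.
\end{example}

\end{document}
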